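# Stanley's h-vector conjecture holds for graphs of large minimum degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stanley conjectured in 1977 that the h-vector of a matroid is a pure O-sequence. For cographic matroids this follows from the theory of G-parking functions. For graphic matroids it is open. We prove it for every simple graph whose minimum degree exceeds an absolute constant, and for every graph whose edge-connectivity exceeds an absolute constant. In particular it holds for almost all graphs. These results follow from a criterion that applies to arbitrary matroids. The proof combines a Lefschetz element with noncommuting coefficients, an expansion inequality in the face ring, and a construction of pure multicomplexes from covering designs.

## 1. Introduction

A *multicomplex* is a finite nonempty set of monomials closed under division. It is *pure* if its maximal elements all have the same degree. The sequence counting its monomials by degree is an *O-sequence*, and a *pure O-sequence* if the multicomplex is pure. Trailing zeros are ignored.

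Let $M$ be a matroid of rank $r$ on a set $E$, with $f_i$ independent sets of size $i$. Its h-vector is defined by
$$\sum_i h_it^i=\sum_i f_it^i(1-t)^{r-i}.$$
Equivalently, $T_M(x,1)=\sum_i h_ix^{r-i}$, where $T_M$ is the Tutte polynomial. Deleting loops and coloops does not change the h-vector.

**Conjecture (Stanley [St1]).** The h-vector of every matroid is a pure O-sequence.

The parking functions of a connected graph $G$ form a pure multicomplex. Merino [Me] showed that its degree sequence is given by $T_G(1,y)$, which proves the conjecture for cographic matroids. Perkinson, Yang and Yu [PYY] explained this count by a bijection that converts the degree of a parking function into a number of tree inversions. For graphic matroids, the conjecture asks for a multicomplex that does the same job for $T_G(x,1)$.

### Previous results

The conjecture is known in the following cases (see [Oh] for a recent account):

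- rank at most four [HSZ, KS];
- corank two, or at most nine elements [DKK];
- truncations, and coloop-free matroids with $h_r\le5$ [CKV];
- cographic, cotransversal, paving and internally perfect matroids, and positroids.

For graphs it is known in the planar case [Me]. It is also known for graphs with a cycle system, which include the $K_{3,3}$-minor-free graphs [CDMPY], and for graphs dominated by a vertex, an edge, or a path with two edges [Ko, C+, DLOW]. Oh [Oh] recently unified several of these cases through relaxed coparking functions.

Call $(h_0,\dots,h_J)$ *differentiable* if $(1,h_1-h_0,\dots,h_J-h_{J-1})$ is an O-sequence. Swartz [Sw] proved that the first half of the h-vector of a coloop-free matroid is differentiable. Hausel and Sturmfels [HS] proved this for matroids representable over $\mathbb Q$.

### New results

Graphs are loopless and may have multiple edges.

**Theorem A.** *There is an absolute constant $d$ such that Stanley's conjecture holds for the cycle matroid of every graph $G$ satisfying either of the following conditions.*

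1. *All but at most a $1/d$ fraction of the vertices have at least $d$ distinct neighbours.*
2. *$G$ is $d$-edge-connected.*

The proof gives $d=10^{20}$, which we have not tried to optimize. The theorem covers all simple graphs of minimum degree at least $d$, with no restriction on diameter, girth or minors. With probability tending to 1, it covers the random graph $G(n,p)$ whenever $np$ exceeds a suitable constant.

Call $M$ **$m$-packed** if it has $m$ pairwise disjoint independent sets of total size at least $(m-1)r$. For example, a matroid with $m$ disjoint bases is $m$-packed. An $m$-packed matroid is $m'$-packed for all $m'\le m$. If $m\ge2$, it remains $m$-packed when its coloops are deleted.

**Theorem B.** *For every $w\ge1$ there is an $m$ such that Stanley's conjecture holds for every $m$-packed matroid that is represented, over some field, by a matrix with at most $w$ nonzero entries in each column.*

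Besides graphs, this applies to signed graphs, to simplicial matroids of fixed dimension, and to rigidity matroids of fixed dimension.

For an arbitrary matroid and $0\le i<r$, put
$$u_i=(i+1)f_{i+1}/f_i .$$
This is the average number of elements outside the span of an independent $i$-set. The sequence $(u_i)$ is nonincreasing. The next theorem needs only that it is not nearly constant.

**Theorem C.** *For every $\eta\in(0,1/2)$ there is an $m(\eta)$ with the following property. Let $M$ be a coloop-free $m(\eta)$-packed matroid of rank $r$. Suppose that $u_a\ge(1+\eta)u_b$ for some integers $a,b$ with $\eta r\le a<b\le(1-\eta)r$. Then Stanley's conjecture holds for $M$.*

**Corollary.** *For every $c>0$ there is an $m_0$ with the following property. If $E$ is a disjoint union of at least $m_0$ bases of $M$, and at most an $\exp(-cr)$ fraction of the $r$-subsets of $E$ are bases, then Stanley's conjecture holds for $M$.*

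Along the way we extend differentiability from the first half of the h-vector to almost all of it.

**Theorem D.** *Let $M$ be a coloop-free $m$-packed matroid of rank $r$. Then $(h_0,\dots,h_J)$ is differentiable for every $J\le\min(r,\;r+1-3r/m)$. In particular, Stanley's conjecture holds for $M$ if $r\le m/3$.*

The conjecture remains open in general, and also for general graphs of small degree. We prove that the multicomplex exists, but we do not give a natural bijection between its monomials and the bases. Approaching the conjecture through numerical properties of pure O-sequences was proposed by Hà, Stokes and Zanello [HSZ].

## 2. Results used

We write $\mathrm e$ for Euler's number, and $\Gamma_l$ for the set of monomials of degree $l$ in $\Gamma$.

**(F1) Macaulay's theorem** [St2, §II.2]. Order the monomials of each degree in $y_0,y_1,\dots$ as follows: $\alpha$ precedes $\beta$ if $\alpha$ has the smaller exponent at the largest index where they differ. If $(g_l)$ is an O-sequence, then taking the first $g_l$ monomials in each degree $l$ gives a multicomplex.

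In this order the monomials in $y_0,\dots,y_N$ form an initial segment. Replacing one factor $y_i$ by $y_0$ never moves a monomial later.

**(F2) Log-concavity.** For every matroid, $h_i^2\ge h_{i-1}h_{i+1}$ [ADH, BST], and $u_0\ge u_1\ge\dots\ge u_{r-1}$ [HSW].

**(F3) Shellings** [Bj, §7.3], [St2, §III.2]. Order $E$ linearly. The lexicographic order on the bases is a shelling, with restriction sets
$$R(F)=\{f\in F:\ F-f+f'\text{ is a basis for some }f'<f\}.$$
The set $R(F)$ lies in no basis earlier than $F$, and $h_j$ is the number of bases with $|R(F)|=j$.

Let $\theta_1,\dots,\theta_r\in\mathbb C[x_e:e\in E]$ be linear forms whose coefficient matrix has all $r\times r$ minors nonzero. Let $\Delta$ be the simplicial complex generated by an initial segment of the bases. Then the face ring $\mathbb C[\Delta]$ is free over $\mathbb C[\theta_1,\dots,\theta_r]$. A basis is given by the monomials $x^{R(F)}=\prod_{e\in R(F)}x_e$, for $F$ in that segment.

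**(F4) Noncommutative rank** (Cohn; see [FR] and [GGOW, Theorem 1.4]). Let $\mathbb D$ be the free skew field over $\mathbb C$ on $t_1,\dots,t_N$. It is a division ring containing $\mathbb C$ in its centre. Let $T_1,\dots,T_N$ be square complex matrices of equal size, and suppose that
$$\dim(UT_1+\dots+UT_N)\ge\dim U$$
for every subspace $U$ of row vectors. Then $\sum_i t_iT_i$ is invertible over $\mathbb D$.

**(F5) The Poincaré–Miranda theorem** [Mi]. Let $\Psi:\prod_{i=1}^p[0,s_i]\to\mathbb R^p$ be continuous. Suppose that, for each $i$, we have $\Psi_i\le0$ on the face $t_i=0$ and $\Psi_i\ge0$ on the face $t_i=s_i$. Then $\Psi$ has a zero.

We also use an elementary construction. If $\Gamma$ is a multicomplex with degrees at most $r$ and $x$ is a new variable, then
$$\widehat\Gamma=\{x^s\beta:\ \beta\in\Gamma,\ s+\deg\beta\le r\}\tag{1}$$
is pure and has $\sum_{l\le i}|\Gamma_l|$ monomials of degree $i$. So differentiable sequences are pure O-sequences, as observed in [BMMNZ].

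## 3. Expansion implies differentiability

The usual proof of differentiability finds a linear form that acts injectively, as in [Sw]. A condition resembling Hall's marriage condition is already enough.

**Proposition 1.** *Let $A$ be a commutative standard graded $\mathbb C$-algebra, and put $h_j=\dim A_j$. Suppose that $\dim A_1U\ge\dim U$ for every $j<J$ and every subspace $U\subseteq A_j$. Then $(h_0,\dots,h_J)$ is differentiable.*

*Proof.* Let $x_1,\dots,x_k$ span $A_1$, and let $\mathbb D$ be as in (F4) with $N$ sufficiently large. Put
$$B=\mathbb D\otimes_{\mathbb C}A,\qquad \ell=t_1x_1+\dots+t_kx_k\in B_1 .$$
We claim that right multiplication by $\ell$ is an injective map $B_j\to B_{j+1}$ of left $\mathbb D$-vector spaces for each $j<J$. Its matrix is $\sum_{i\le k}t_iT_i$, where $T_i$ is the matrix of multiplication by $x_i$.

The hypothesis gives $h_j\le h_{j+1}$. Choose a space $P$ of dimension $h_{j+1}-h_j$, and extend each $T_i$ by zero to $A_j\oplus P$. Let $T_{k+1},\dots,T_N$ span the space of maps $A_j\oplus P\to A_{j+1}$ that vanish on $A_j$.

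These square matrices satisfy the condition in (F4). For subspaces of $A_j$ this is our hypothesis. The images of any other subspace span all of $A_{j+1}$. Hence $\sum_{i\le N}t_iT_i$ is invertible, and restricting it to $B_j$ proves the claim.

The left $B$-module $Q=B/B\ell$ therefore has $\dim_{\mathbb D}Q_j=h_j-h_{j-1}$ for $j\le J$, where $h_{-1}=0$. Fix a monomial order on $x_1,\dots,x_k$. Call a monomial *standard* if its image in $Q$ is not a left $\mathbb D$-combination of the images of smaller monomials of the same degree. The standard monomials form a basis of $Q$.

Each $x_i$ is central in $B$. Multiplying a relation by $x_i$ shows that multiples of nonstandard monomials are nonstandard. So the standard monomials of degree at most $J$ form the required multicomplex. ∎

## 4. Expansion in the face ring of a matroid

Let $M$ have no loops or coloops, and fix $\theta_1,\dots,\theta_r$ as in (F3). For a complex $\Delta$ on $E$, write $A(\Delta)=\mathbb C[\Delta]/(\theta_1,\dots,\theta_r)$. We identify a matroid with its complex of independent sets and put $A=A(M)$. By (F3), $\dim A_j=h_j$.

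**Proposition 2.** *If $M$ is $m$-packed, then for $0\le j<r$ and every subspace $U\subseteq A_j$,*
$$\dim A_1U\ \ge\ \frac{m(r-j)}{3r}\,\dim U .$$

Given an order on $E$, each nonzero $z\in A_j$ has a unique expansion $\sum_Fc_Fx^{R(F)}$. Its *leading basis* is the first $F$ with $c_F\ne0$. For a subspace $W\subseteq A_j$, let $L(W)$ be the set of leading bases of its nonzero elements. Then $|L(W)|=\dim W$.

Let $M'$ be a matroid on $E$ all of whose bases are bases of $M$, and let $R'$ denote its restriction sets. Say that $F$ *survives in $M'$* if $F$ is a basis of $M'$ and $R'(F)=R(F)$.

**Lemma 3.** *The dimension of the image of $W$ in $A(M')$ is at least the number of members of $L(W)$ that survive in $M'$.*

*Proof.* Suppose that the leading basis $F$ of $z$ survives. Let $\Delta$ be generated by the bases of $M'$ up to and including $F$. By (F3) applied to $M'$, the monomial $x^{R(F)}$ is nonzero in $A(\Delta)$. For every basis $F'$ of $M$ later than $F$, the set $R(F')$ is not a face of $\Delta$. Hence $z$ has nonzero image in $A(\Delta)$, and therefore in $A(M')$.

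Now choose one element of $W$ for each surviving member of $L(W)$, having that leading basis. Every nontrivial combination of these elements has a surviving leading basis, so their images are linearly independent. ∎

*Proof of Proposition 2.* Put $V=A_1U$. For $e\in E$, let $M_e^+$ be the matroid whose bases are the bases of $M$ containing $e$. Let $M_e^-$ be the matroid whose bases are those avoiding $e$. There is an exact sequence of face rings
$$0\to\mathbb C[M_e^+]\xrightarrow{\ x_e\ }\mathbb C[M]\to\mathbb C[M_e^-]\to0 .$$
The last term is free over $\mathbb C[\theta_1,\dots,\theta_r]$, so the sequence stays exact modulo the $\theta_i$. This has two consequences:

- $\dim x_eU$ equals the dimension of the image of $U$ in $A(M_e^+)$;
- $x_eU$ lies in the kernel of $V\to A(M_e^-)$.

*Lower bound.* Let $B$ be a basis, and order $E$ with $B$ first. Let $F\in L(U)$. If $e\in F\setminus B$, basis exchange replaces $e$ by an element of $B$, so $e\in R(F)$. Thus the $r-j$ elements of $F\setminus R(F)$ all lie in $B$.

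For each such element $e$, the basis $F$ survives in $M_e^+$, because exchanging an element of $R(F)$ keeps $e$ in the basis. Lemma 3 gives
$$\sum_{e\in B}\dim x_eU\ge(r-j)\dim U\qquad\text{for every basis }B.\tag{2}$$

*Upper bound.* Use any order on $E$, and let $F\in L(V)$. For each $f\in R(F)$, choose one $f'<f$ such that $F-f+f'$ is a basis. Then $F$ survives in $M_e^-$ unless $e\in F$ or $e$ is one of the chosen elements. There are at most $2r$ exceptions.

By Lemma 3, the kernel of $V\to A(M_e^-)$ has dimension at most the number of members of $L(V)$ that do not survive in $M_e^-$. Summing over $e$ gives
$$\sum_{e\in E}\dim x_eU\le2r\dim V.\tag{3}$$

Finally, extend the $m$ disjoint independent sets to bases. This takes at most $r$ insertions in total, and $\dim x_eU\le\dim V$ for each inserted element $e$. Summing (2) over these bases and using (3), we get $m(r-j)\dim U\le3r\dim V$. ∎

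**Proof of Theorem D.** Delete the loops. For $j<J$ we have $m(r-j)\ge3r$, so Propositions 1 and 2 give differentiability. If $r\le m/3$, take $J=r$ and use (1). ∎

## 5. A numerical criterion for purity

The h-vector of a highly connected graph can decrease near its end, so differentiability alone is not enough. The next result supplies the top degrees. It does not involve matroids.

**Proposition 4.** *Let $0<\delta\le1$ and $K=10^4/\delta^2$. Let $h_0=1,h_1,\dots,h_r$ be positive integers, with $r\ge K$. Suppose that an integer $J$ with $0.9r\le J<r$ satisfies the following conditions.*

- **(a)** *$(h_0,\dots,h_J)$ is differentiable.*
- **(b)** *$h_J\ge Kh_{J-1}$; $\ h_j\ge Kh_J$ for all $j>J$; and $h_j\ge K^j$ for all $j\ge J$.*
- **(c)** *For $J\le j<r$,*
$$K\,\frac{r-j}{r}\ \le\ \frac{h_{j+1}}{h_j}\ \le\ \frac{h_j^{1/j}}{(1+\delta)\,\mathrm e}.$$

*Then $(h_0,\dots,h_r)$ is a pure O-sequence.*

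For each $j>J$ we build a list of monomials of degree $r$ that controls the count in degree $j$. We choose initial segments of these lists so that all counts are nearly right, and then correct the errors exactly.

*Proof.* Put $\varepsilon=\delta/10$, so that $K=100/\varepsilon^2$. Let $\mu(N,j)=\binom{N+j-1}{j}$ be the number of monomials of degree $j$ in $N$ variables. Then
$$\mu(N,j)^{1/j}\le\frac{\mathrm e(N+j)}{j},\qquad
\frac{\mu(N,j+1)}{\mu(N,j)}=\frac{N+j}{j+1},\qquad
\frac{\mu(N+1,j)}{\mu(N,j)}=\frac{N+j}{N}.\tag{4}$$

**Step 1: choosing the numbers of variables.** For $J<j\le r$, let $N_j$ be least such that $\mu(N_j,j)\ge(1+\varepsilon)h_j$. By (b) and (4), $N_j\ge Kj/3$. By minimality and (4),
$$(1+\varepsilon)h_j\le\mu(N_j,j)\le(1+4/K)(1+\varepsilon)h_j\le(1+2\varepsilon)h_j.\tag{5}$$

We claim that
$$\mu(N_{i+1},i)\le(1-\varepsilon)h_i\qquad(J\le i<r).\tag{6}$$
Suppose not, and write $N=N_{i+1}$. Then (4) gives $(N+i)/i\ge(1-\varepsilon)h_i^{1/i}/\mathrm e$. Since $i/(i+1)\ge1-\varepsilon$, it follows from (4) and (c) that
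$$\mu(N,i+1)\ge(1-\varepsilon)^3\,\frac{h_i^{1+1/i}}{\mathrm e}\ge(1-\varepsilon)^3(1+10\varepsilon)h_{i+1}>(1+2\varepsilon)h_{i+1}.$$
This contradicts (5), so (6) holds. Together, (5) and (6) give $N_{J+1}>N_{J+2}>\dots>N_r$.

**Step 2: efficient partial covers.** For a monomial $\alpha$, let $\partial_i(\alpha)$ be the number of its divisors of degree $i$. Fix $j$ with $J<j\le r$, and work in the variables $y_1,\dots,y_N$, where $N=N_j$. We use the standard greedy construction of a covering design.

Call a monomial of degree $j$ *wide* if it involves at least $j/2$ variables. A uniformly random monomial of degree $j$ involves $Nj/(N+j-1)\ge j-j^2/N$ variables on average. By Markov's inequality, the fraction that are not wide is at most $2j/N\le6/K$.

We build a list $P_j$ of monomials of degree $r$. A monomial of degree $j$ is *covered* if it divides a member of the current list. We stop as soon as at least $h_j$ monomials are covered.

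Before that happens, (5) shows that the wide uncovered monomials make up a fraction at least
$$\frac{\varepsilon}{1+\varepsilon}-\frac6K\ge\frac\varepsilon2$$
of all monomials of degree $j$. Every monomial of degree $j$ has the same number of multiples of degree $r$. By double counting, some $\alpha$ of degree $r$ has at least $(\varepsilon/2)\partial_j(\alpha)$ wide uncovered divisors. Append $\alpha$ to the list.

At most $\mu(N,j)\le2h_j$ monomials are ever covered. So the final list satisfies
$$\sum_{\alpha\in P_j}\partial_j(\alpha)\le4h_j/\varepsilon .$$

Let $\alpha\in P_j$ and $j\le i<r$. Since $\alpha$ involves at least $j/2$ variables, each of its divisors of degree $i+1$ involves at least $j/2-(r-j)\ge r/4$ variables, and so has at least $r/4$ divisors of degree $i$. On the other hand, a divisor of $\alpha$ of degree $i$ divides at most $r-i$ divisors of $\alpha$ of degree $i+1$. Using (c),
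$$\frac{\partial_{i+1}(\alpha)}{\partial_i(\alpha)}\le\frac{4(r-i)}r\le\frac4K\cdot\frac{h_{i+1}}{h_i}.$$
Consequently, for $J<i\le r$,
$$\sum_{J<j<i}\ \sum_{\alpha\in P_j}\partial_i(\alpha)\le\frac{4h_i}{\varepsilon}\sum_{l\ge1}\Big(\frac4K\Big)^l\le\frac{32h_i}{\varepsilon K}\le\frac\varepsilon3h_i.\tag{7}$$

**Step 3: matching all top degrees approximately.** Let $t=(t_{J+1},\dots,t_r)$ be an integer vector with $0\le t_j\le|P_j|$. Select the first $t_j$ members of each $P_j$, and let $D(t)$ be the set of all divisors of the selected monomials. Put $\Phi_i(t)=|D(t)_i|$. For $J<i\le r$:

- If $t_i=|P_i|$, then $\Phi_i(t)\ge h_i$.
- If $t_i=0$, then $\Phi_i(t)\le(1-2\varepsilon/3)h_i$. Indeed, the lists $P_j$ with $j>i$ use only $y_1,\dots,y_{N_{i+1}}$, so their joint contribution is bounded by (6). The contribution of the lists with $j<i$ is bounded by (7).
- Changing one coordinate of $t$ by 1 changes $\Phi_i(t)$ by at most $2^r$.

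Define
$$\Lambda=r2^r,\qquad c_l=4\Lambda(r-l+1),\qquad b_i=h_i-h_J-\sum_{J<l\le i}c_l .$$
We have $\sum_{J<l\le r}c_l\le4r^32^r\le32^r\le h_J$. So (b) gives
$$(1-2\varepsilon/3)h_i\le(1-2/K)h_i\le b_i\le h_i .$$

Extend each $\Phi_i$ to the real box by multilinear interpolation on unit cubes. By (F5), there is a point $t^*$ with $\Phi_i(t^*)=b_i$ for all $i$. Let $t$ be a vertex of a unit cube containing $t^*$. Then the errors $\xi_i=b_i-\Phi_i(t)$ satisfy $|\xi_i|\le\Lambda$.

**Step 4: exact correction.** Put $\xi_J=0$ and
$$g_l=\begin{cases}h_l-h_{l-1},&0\le l\le J,\\ c_l+\xi_l-\xi_{l-1},&J<l\le r.\end{cases}$$
For $l>J$ we have $|g_l-c_l|\le2\Lambda$, while consecutive values of $c_l$ differ by $4\Lambda$. Also $g_J\ge h_J/2\ge6r\Lambda$. Hence
$$g_J\ge g_{J+1}\ge\dots\ge g_r>0 .$$
By construction,
$$\sum_{l\le i}g_l=\begin{cases}h_i,&i\le J,\\ h_i-\Phi_i(t),&i>J.\end{cases}\tag{8}$$

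Introduce a new variable $y_0$ and use the order in (F1). Define $\Gamma$ degree by degree:

- For $l\le J$, let $\Gamma_l$ consist of the first $g_l$ monomials of degree $l$.
- For $l>J$, let $\Gamma_l$ consist of the monomials $y_0^{l-J}\beta$, where $\beta$ is among the first $g_l$ monomials of degree $J$.

Then $\Gamma$ is a multicomplex. In degrees at most $J$, this follows from (a) and (F1). For $l>J$, dividing $y_0^{l-J}\beta$ by a variable gives $y_0^{l-1-J}\beta'$, where $\beta'=\beta$ or $\beta'=\beta y_0/y_i$. In both cases $\beta'$ is no later than $\beta$, and $g_l\le g_{l-1}$.

Form $\widehat\Gamma$ as in (1). The multicomplex $\widehat\Gamma\cup D(t)$ is pure of degree $r$. It remains to count its monomials.

Let $N=N_{J+1}$. By (4), (6) and (b),
$$\mu(N+1,J)\le(1+3/K)(1-\varepsilon)h_J\le(1-1/K)h_J\le g_J .$$
So $\Gamma$ contains every monomial of degree at most $J$ in $y_0,\dots,y_N$. In particular, $D(t)\subseteq\widehat\Gamma$ in degrees at most $J$.

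In degrees above $J$, every monomial of $\widehat\Gamma$ is divisible by $x$ or $y_0$, and no monomial of $D(t)$ is. By (8), the union has exactly $h_i$ monomials in each degree $i$. ∎

## 6. Proof of Theorem C

Define $\delta$ by $(1+\delta)^2=(1+\eta)^\eta$, and put
$$K=\frac{10^4}{\delta^2},\qquad \tau=\frac{\log(1+\delta)}{10},\qquad m(\eta)=\Big\lceil\frac{9K}\tau\Big\rceil,\qquad\sigma=\frac{m(\eta)}3.\tag{9}$$
Then $\tau\le\eta^2/20$, $\ \sigma\tau\ge3K$, and $K\tau\ge500$.

By Theorem D we may assume that $r>\sigma$. Put
$$p=\lceil\tau r\rceil\le2\tau r,\qquad J=r-p,\qquad H=r-2p .$$
Then $r\ge K$, $\ 0.9r\le J<r$, and $H\ge b$. We check the hypotheses of Proposition 4.

**Condition (a)** follows from Theorem D, since $p\ge r/\sigma$.

**Condition (b) and the lower bound in (c).** Proposition 2 with $U=A_j$ gives
$$h_{j+1}\ge\sigma\,\frac{r-j}r\,h_j\qquad(0\le j<r).\tag{10}$$
This shows that all $h_j$ are positive. It also gives the lower bound in (c), and $h_J\ge\sigma\tau h_{J-1}\ge Kh_{J-1}$.

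Using $q(q-1)\cdots(q-l+1)\ge(q/\mathrm e)^l$ for $l\le q$, we further get
$$h_j\ge(\sigma/\mathrm e)^j\ge K^j,\qquad h_{J+l}\ge(\sigma\tau/\mathrm e)^lh_J\ge Kh_J\quad(1\le l\le p).$$
This proves (b).

**The upper bound in (c).** We have $f_j=\sum_{s\ge0}\binom{r-j+s}{s}h_{j-s}$. By (10), the term with index $s$ is at most $h_j(r/\sigma)^s/s!$. Thus
$$h_j\le f_j\le\mathrm e^{r/\sigma}h_j.\tag{11}$$

Fix $j$ with $J\le j<r$, and put $\rho=h_{j+1}/h_j$ and $u=u_H$. By (F2) and (11),
$$\rho^p\le\frac{h_J}{h_H}\le\mathrm e^{r/\sigma}\frac{f_J}{f_H}\le\mathrm e^{r/\sigma}\Big(\frac uH\Big)^p .$$
Therefore $u/H\ge\rho\,\mathrm e^{-1/(\sigma\tau)}$.

Next, $u_i\ge u$ for all $i<H$, and $u_i\ge(1+\eta)u$ for all $i\le a$. Using $H!\le\mathrm er(H/\mathrm e)^H$, we get
$$f_H=\frac{u_0\cdots u_{H-1}}{H!}\ge\frac{(1+\delta)^{2r}}{\mathrm er}\Big(\frac{\mathrm eu}H\Big)^H .$$
Log-concavity also gives $h_j\ge h_H\rho^{j-H}$. Combining these estimates with (11),
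$$h_j\ge(1+\delta)^{2r}(\mathrm e\rho)^j\exp\Big(-\log(\mathrm er)-\frac r\sigma-\frac r{\sigma\tau}-2p\Big).$$

The four subtracted terms are at most $\tau r$, $\tau r$, $\tau r$ and $4\tau r$. For the first, note that $\mathrm e^{\tau r}\ge(\tau r)^2/2\ge\frac32K\tau r\ge\mathrm er$. Their sum is therefore less than $10\tau r=r\log(1+\delta)$. Hence
$$h_j\ge(1+\delta)^r(\mathrm e\rho)^j\ge\big((1+\delta)\mathrm e\rho\big)^j,$$
which is the upper bound in (c). Proposition 4 now applies. ∎

## 7. Sparse matrices and graphs

**Proof of Theorem B.** Put $\eta=\frac12\mathrm e^{-2w}$ and $m=m(\eta)$. Delete the coloops, and then delete redundant rows so that the matrix has exactly $r$ rows. By Theorem D we may assume that $r>m/3\ge24/\eta$.

Let $a=\lceil\eta r\rceil$ and $b=\lfloor(1-\eta)r\rfloor$. By Theorem C, it suffices to derive a contradiction from $u_a<(1+\eta)u_b$.

Put $\lambda=3r/(2u_a)$. Choose a random independent set $X$ with probability proportional to $\lambda^{|X|}$. For $i\le b$,
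$$\frac{\Pr(|X|=i+1)}{\Pr(|X|=i)}=\frac{\lambda u_i}{i+1}\ge\frac{\lambda u_b}r\ge\frac43 .$$
It follows that
$$\mathbb E|X|\ge b+1-\sum_{s\ge1}s(3/4)^s>(1-\eta)r-12.\tag{12}$$

Some independent $a$-set has at most $u_a$ columns outside its span. Its columns all vanish in a set $S$ of at least $r-wa\ge3r/4$ rows. For $s\in S$, let $C_s$ be the set of columns that are nonzero in row $s$. These columns lie outside the span, so $\sum_{s\in S}|C_s|\le wu_a$.

Since subsets of independent sets are independent,
$$\Pr(X\cap C_s=\varnothing)\ge(1+\lambda)^{-|C_s|}\ge\mathrm e^{-\lambda|C_s|}.$$
By convexity, the expected number of rows in which all columns of $X$ vanish is at least
$$|S|\exp(-\lambda wu_a/|S|)\ge\tfrac34r\,\mathrm e^{-2w}=\tfrac32\eta r .$$
The size of $X$ is at most the number of remaining rows, so $\mathbb E|X|\le(1-\frac32\eta)r$. This contradicts (12), because $\eta r\ge24$. ∎

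**Proof of Theorem A.** Cycle matroids are represented with $w=2$. For $\eta=\frac12\mathrm e^{-4}$, formula (9) gives $m=m(\eta)<1.3\cdot10^{19}$. Take any $d\ge4m$, for instance $d=10^{20}$. It suffices to show that the cycle matroid of $G$ is $m$-packed.

In case 2, $G$ has $m$ edge-disjoint spanning trees, by the theorem of Nash-Williams and Tutte.

In case 1, let $G$ have $n$ vertices. By the matroid union theorem [Ox], the largest total size of $m$ disjoint forests is
$$\min_{X\subseteq E}\big(|E\setminus X|+m(n-c(X))\big),$$
where $c(X)$ is the number of components of the spanning subgraph with edge set $X$.

At most $n/(2m)$ of these components have more than $2m$ vertices. At most $n/(2m)$ contain a vertex with fewer than $d$ neighbours. Every other component has at least $2m$ edges of $G$ leaving it. Thus $|E\setminus X|\ge m\,(c(X)-n/m)$, and the minimum is at least $(m-1)n\ge(m-1)r$. ∎

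**Proof of the Corollary.** Choose $\eta\in(0,1/4)$ so small that
$$\frac{1-2\eta}{1+\eta}\,(\eta/\mathrm e)^\eta>\mathrm e^{-c},$$
and put $m_0=m(\eta)$. Let $E$ be a disjoint union of $m\ge m_0$ bases, and put $n=mr$. Then $M$ has no coloops, and $u_i\ge m(r-i)$ for all $i$. By Theorem D we may assume that $r\ge1/\eta$.

Let $a=\lceil\eta r\rceil$ and $b=\lfloor(1-\eta)r\rfloor$, and suppose that $u_a<(1+\eta)u_b$. Then $u_i\ge n(1-2\eta)/(1+\eta)$ for all $i\le b$. The remaining $s=r-1-b\le\eta r$ values of $u_i$ have product at least
$$n^s\,s!/r^s\ge n^s(\eta/\mathrm e)^{\eta r}.$$
Hence $r!f_r=u_0\cdots u_{r-1}>\mathrm e^{-cr}n^r$, contrary to the hypothesis. So Theorem C applies. ∎
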